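\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\pt{\partial}
\def\cD{\mathcal D}
\def\cT{\mathcal T}
\def\tO{\widetilde O}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Graphs with negative Gauss-Bonnet-Chern mass]{Codimension two graphs with negative Gauss-Bonnet-Chern mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $2\le k<n/2$, we construct asymptotically flat graphs in $\R^{n+2}$, with or without a horizon, whose Gauss-Bonnet curvature $L_k$ is positive and whose Gauss-Bonnet-Chern mass $m_k$ is any given real number. This disproves the positive mass conjecture of Ge, Wang and Wu and the corresponding Penrose inequality. It also shows that the flat normal bundle assumption in the known theorems for graphs cannot be dropped. For $n\ge 4k$, all of $L_1,\dots,L_k$ are positive in our examples.
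\end{abstract}
\maketitle

\section{Introduction}

We call a complete manifold $(M^n,g)$ asymptotically flat of order $\tau$ if the complement of a compact set can be identified with the exterior of a ball in $\R^n$ in such a way that
\begin{equation*}
|g-\delta|+r|Dg|+r^2|D^2g|=O(r^{-\tau}),\qquad r=|x|,
\end{equation*}
where $D$ is the Euclidean derivative. If $\tau>\frac{n-2}2$ and the scalar curvature is integrable, then $M$ has a well-defined ADM mass \cite{ADM,Ba}. By the positive mass theorem, which goes back to Schoen-Yau \cite{SY} and Witten \cite{Wit}, nonnegative scalar curvature forces this mass to be nonnegative. The Penrose inequality, first proved in dimension three by Huisken-Ilmanen \cite{HI} and Bray \cite{Br}, bounds it from below by the area of a horizon. Elementary proofs of both results were found by Lam \cite{Lam} for graphs of codimension one, and by Mirandola-Vit\'orio \cite{MV} for graphs with flat normal bundle.

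Ge-Wang-Wu \cite{GWW} replaced the scalar curvature $L_1$ by the $k$-th Gauss-Bonnet curvature
\begin{equation*}
L_k=\frac1{2^k}\,\delta^{i_1\cdots i_{2k}}_{j_1\cdots j_{2k}}{R_{i_1i_2}}^{j_1j_2}\cdots{R_{i_{2k-1}i_{2k}}}^{j_{2k-1}j_{2k}}=P_k^{ijlm}R_{ijlm}.
\end{equation*}
Here $P_k$ is the tensor obtained by leaving out the last curvature factor.

\begin{defn}[\cite{GWW}]
Let $k<n/2$. If $(M^n,g)$ is asymptotically flat of order $\tau>\frac{n-2k}{k+1}$ and $L_k$ is integrable, its Gauss-Bonnet-Chern mass is
\begin{equation*}
m_k=c_k(n)\lim_{r\to\infty}\int_{S_r}P_k^{ijlm}\pt_mg_{jl}\,\nu_i\,dS,\qquad c_k(n)=\frac{(n-2k)!}{2^{k-1}(n-1)!\,\omega_{n-1}},
\end{equation*}
where $S_r$ is the coordinate sphere, $\nu$ is its outward normal, and $\omega_{n-1}=|S_1|$.
\end{defn}

The mass $m_1$ is the ADM mass. Ge-Wang-Wu conjectured that the positive mass theorem extends to the higher masses. We state the problem as in \cite[Question 1]{LWX} and \cite[Conjectures 3 and 4]{dSG}.

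\begin{ques}\label{ques}
Does $L_k\ge0$ imply $m_k\ge0$, with equality only for Euclidean space? If $M$ is bounded by an outermost minimal hypersurface $\Sigma$, does $L_k\ge0$ imply
\begin{equation}\label{penrose}
m_k\ge\frac1{2^k}\Big(\frac{|\Sigma|}{\omega_{n-1}}\Big)^{\frac{n-2k}{n-1}}\,?
\end{equation}
\end{ques}

Much of the evidence for a positive answer comes from graphs.

\begin{defn}
A map $f$ into $\R^m$, smooth outside a compact subset of $\R^n$, is asymptotically flat of order $\tau$ if $|Df|+r|D^2f|+r^2|D^3f|=O(r^{-\tau/2})$.
\end{defn}

The graph of such a map, with its induced metric, is asymptotically flat of order $\tau$. The inequality $m_k\ge0$ was proved by Ge-Wang-Wu \cite{GWW} for graphs of codimension one. Li-Wei-Xiong \cite{LWX} proved it for $k=2$ and graphs of any codimension with flat normal bundle, and de Sousa-Gir\~ao \cite{dSG} extended their theorem to all $k<n/2$. These papers also prove \eqref{penrose} under convexity assumptions on the horizon. For conformally flat metrics on $\R^n$, Ge-Wang-Wu \cite{GWW2} obtained $m_k\ge0$ under the stronger condition $L_1,\dots,L_k\ge0$. Wang-Wei \cite{WW} recently treated graphs and conformally flat metrics with noncompact boundary. In the other direction, Labbi \cite{Lab} showed that tori of dimension at least six carry metrics with $L_2>0$.

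We show that Question \ref{ques} has a negative answer whenever $k\ge2$. Put
\begin{equation*}
J=\Big\{j\in\mathbb Z:\ 1\le j<k\,\frac{n-2k-1}{n-2k+1}\Big\}.
\end{equation*}
Note that $J=\{1,\dots,k-1\}$ exactly when $n\ge4k$.

\begin{thm}[Failure of the positive mass theorem]\label{thm1}
Let $2\le k<n/2$, $\mu\in\R$ and $\varepsilon>0$. There is a smooth map $f:\R^n\to\R^2$ with $|Df|<\varepsilon$, asymptotically flat of every order $\tau<\frac{n-2k}k$, whose graph satisfies
\begin{equation}\label{main}
L_k>0,\qquad L_k\in L^1,\qquad L_j>0\ \text{ for all }j\in J,\qquad m_k=\mu .
\end{equation}
In particular, for $n\ge4k$ the mass can be negative even when $L_1,\dots,L_k$ are all positive.
\end{thm}

Since entire graphs are spin, Witten's theorem covers the case $k=1$. Therefore \emph{the positive mass theorem for $m_k$ holds for all graphs in $\R^{n+m}$ if and only if $k=1$ or $m=1$}. The choice $\mu=0$ shows that rigidity fails as well. The decay exponent cannot be raised, because $m_k=0$ as soon as $\tau>\frac{n-2k}k$.

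\begin{thm}[Failure of the Penrose inequality]\label{thm2}
Let $2\le k<n/2$ and $\mu\in\R$. There is a continuous map $f:\{r\ge1\}\to\R^2$, smooth for $r>1$, constant on $S_1$ and asymptotically flat of every order $\tau<\frac{n-2k}k$, whose graph $M$ satisfies \eqref{main} and has the following properties. It is smooth up to its boundary, along which it is tangent to a cylinder $S_1\times l$, where $l\subset\R^2$ is a line. The boundary is a totally geodesic, area outer minimizing unit sphere, and it is the only closed minimal hypersurface in $M$.
\end{thm}

Thus $M$ satisfies every hypothesis of the Penrose inequalities in \cite{LWX,dSG} except the flatness of the normal bundle. Two variants of Question \ref{ques} are not decided here. One assumes decay of the exact order $\frac{n-2k}k$, which our estimates miss by a power of $\log r$. The other assumes $L_1,\dots,L_k\ge0$ in the dimensions $2k<n<4k$.

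The proof starts by stretching the Euclidean metric in the direction normal to a foliation. For scalar curvature, this is the quasi-spherical method of Bartnik \cite{Ba2} and Shi-Tam \cite{ST}. Our leaves are spheres with a thin groove, along which the $(2k-1)$-th mean curvature is negative and the Newton tensor $T_{2k-2}$ nearly vanishes in the transverse directions. Stretching that is concentrated in the groove contributes negatively to the mass, and a nonlinear term allows this contribution to grow while $L_k$ stays positive. No such groove exists for $k=1$, since $T_0$ is the identity. Finally, a single spiral of the kind introduced by Nash \cite{Nash} turns the metric into that of a codimension two graph, up to a harmless error.

Section 2 contains the formulas for the curvature and the mass of a stretched metric. In Section 3 we prove Proposition \ref{prop}, which provides the end of our examples. Theorems \ref{thm1} and \ref{thm2} are deduced from it in Sections 4 and 5.

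\section{Preliminaries}

Throughout the paper, $2\le k<n/2$ and
\begin{equation*}
d=n-2k,\qquad q=d+1\ge2,\qquad \tau_0=d/k .
\end{equation*}
We write $F=\tO(r^s)$ if for each $i\ge0$ there is $C_i$ with $|D^iF|\le C_ir^{s-i}(\log r)^{C_i}$ for large $r$. The tensor $P_k$ has the symmetries of the curvature tensor and is divergence-free \cite{GWW,GWW2}. Hence, as in \cite[Section 3]{GWW}, metrics uniformly equivalent to $\delta$ satisfy
\begin{equation}\label{div}
L_k=2\pt_i\big(P_k^{ijlm}\pt_mg_{jl}\big)+O\big(|Dg|^2|Rm|^{k-1}\big).
\end{equation}

Let $t$ be a smooth function without critical points on a domain in $\R^n$. Denote its level sets by $\Sigma_t$, and put $N=1/|Dt|$ and $\nu=N\,Dt$. Let $A=D\nu|_{T\Sigma_t}$ be the Euclidean shape operator. Its elementary symmetric functions and Newton tensors are
\begin{equation*}
\sigma_i=\frac1{i!}\delta^{a_1\cdots a_i}_{b_1\cdots b_i}A_{a_1}^{b_1}\cdots A_{a_i}^{b_i},\qquad
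(T_i)^a_b=\frac1{i!}\delta^{aa_1\cdots a_i}_{bb_1\cdots b_i}A_{a_1}^{b_1}\cdots A_{a_i}^{b_i}.
\end{equation*}
The symbols $\nabla$, $\Div$ and $dS$ refer to the leaves. We recall from Reilly \cite{Re} that $\Div T_i=0$, that $\operatorname{tr}(T_iA)=(i+1)\sigma_{i+1}$, and that along the flow of $N\nu$,
\begin{equation}\label{reilly}
\frac{d}{dt}(\sigma_i\,dS)=\big((i+1)\sigma_{i+1}N-\Div(T_{i-1}\nabla N)\big)\,dS .
\end{equation}

For a smooth function $u\ge1$, we set
\begin{equation}\label{gbar}
\bar g=\delta+(u^2-1)N^2dt^2,\qquad w=1-u^{-2},\qquad W_j=\int_0^w\frac{js^{j-1}}{\sqrt{1-s}}\,ds .
\end{equation}
Then $W_j/w^j$ is a smooth function of $w\in[0,1)$, equal to $1$ at $w=0$. Integration by parts gives
\begin{equation}\label{gain}
uw^j-W_j=\frac12\int_0^w\frac{s^j\,ds}{(1-s)^{3/2}}\ge\frac{w^{j+1}}{2(j+1)} .
\end{equation}

\begin{lem}\label{lem-curv}
For $1\le j\le k$, the Gauss-Bonnet curvatures of $\bar g$ are given by
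\begin{align}
\frac{uL_j}{(2j-2)!}={}&2j\Big((2j-1)\sigma_{2j}-\frac{\Div(T_{2j-2}\nabla N)}N\Big)uw^j\nonumber\\
&+(2j-1)\sigma_{2j-1}\pt_\nu W_j-\frac{\Div(N^2u^2T_{2j-2}\nabla W_j)}{N^2}.\label{curv}
\end{align}
\end{lem}

\begin{proof}
In coordinates following the flow of $N\nu$, we have $\delta=N^2dt^2+g_t$ and $\bar g=u^2N^2dt^2+g_t$. So the leaves have second fundamental form $A/u$ in $\bar g$. Let the index $0$ denote the $\bar g$-unit normal. Comparing the Gauss, Codazzi and Riccati equations of $\bar g$ with those of $\delta$, we get
\begin{align*}
R_{abce}&=w(A_{ac}A_{be}-A_{ae}A_{bc}),\\
R_{abc0}&=\pm u^{-2}(u_aA_{bc}-u_bA_{ac}),\\
R_{a0b0}&=-\frac{\nabla_a\nabla_b(uN)}{uN}+\frac{\nabla_a\nabla_bN}{u^2N}+\frac{\pt_\nu u}{u^3}A_{ab}.
\end{align*}
The sign in the second line will play no role. In a nonzero term of $L_j$, the index $0$ is either absent, or occurs once as an upper and once as a lower index. These two occurrences lie in the same curvature factor or in two different factors. With $T=T_{2j-2}$, the three possibilities give the three terms in
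\begin{equation*}
\frac{L_j}{(2j-2)!}=2j(2j-1)w^j\sigma_{2j}+2jw^{j-1}T^{ab}R_{a0b0}-4j(j-1)\frac{w^{j-2}}{u^4}T(\nabla u,\nabla u).
\end{equation*}
The last term is absent if $j=1$. Moreover,
\begin{equation*}
T^{ab}R_{a0b0}=-w\frac{\Div(T\nabla N)}N-\frac{\Div(N^2T\nabla u)}{uN^2}+(2j-1)\sigma_{2j-1}\frac{\pt_\nu u}{u^3}.
\end{equation*}
Now \eqref{curv} follows from $Dw=2u^{-3}Du$ and $u^2DW_j=2jw^{j-1}Du$.
\end{proof}

Where $t=\log r$, formula \eqref{curv} becomes
\begin{equation}\label{round}
\frac{(n-2j)!}{(n-2)!}r^{2j}uL_j=(n-1)\big((n-2j)uw^j+\pt_tW_j\big)-\Div_{S_1}(u^2\nabla_{S_1}W_j).
\end{equation}
If $u$ is also radial, then
\begin{equation}\label{radial}
L_j=\frac{(n-1)!}{(n-2j)!}\,r^{1-n}\frac{d}{dr}\big(r^{n-2j}w^j\big).
\end{equation}

\begin{lem}\label{lem-mass}
Suppose that near infinity $t-\log r$ is bounded, $t=\tO(1)$, $N=\tO(r)$, $w=\tO(r^{-\tau_0})$ and $L_k(\bar g)\ge0$. If $\Phi(t)=\int_{\Sigma_t}\sigma_{2k-1}w^k\,dS$ has a finite limit as $t\to\infty$, then $L_k(\bar g)$ is integrable near infinity and
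\begin{equation*}
m_k(\bar g)=\tfrac12(2k-1)!\,c_k(n)\lim_{t\to\infty}\Phi(t).
\end{equation*}
\end{lem}

\begin{proof}
Multiply \eqref{curv}, for $j=k$, by $N/u$ and integrate over $\Sigma_t$. Using $DW_k=uD(w^k)$, formula \eqref{reilly} and integration by parts, we find
\begin{equation*}
\int_{\Sigma_t}\frac{NL_k\,dS}{(2k-2)!}=(2k-1)\Phi'(t)-\int_{\Sigma_t}T_{2k-2}\big(\nabla w^k,(u^2-1)\nabla N+Nu\nabla u\big)\,dS.
\end{equation*}
The last integrand, divided by $N$, is $\tO(r^{-n-\tau_0})$. Since $dx=N\,dS\,dt$, it follows that
\begin{equation}\label{flux}
\int_{\{s<t<s'\}}L_k\,dx=(2k-1)!\,\big(\Phi(s')-\Phi(s)\big)+O(e^{-\tau_0s/2}),
\end{equation}
uniformly in $s'>s$. As $L_k\ge0$, this proves integrability.

Next let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Replacing $w$ by $\chi(t-s)w$ gives a metric $\bar g_s$ on $\R^n$ which is Euclidean inside $\Sigma_s$ and equals $\bar g$ near infinity. It satisfies the decay assumptions uniformly in $s$. By \eqref{div}, the divergence theorem and \eqref{flux}, all applied to $\bar g_s$,
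\begin{equation*}
\frac{2m_k(\bar g)}{c_k(n)}=\int_{\R^n}L_k(\bar g_s)\,dx+O(e^{-\tau_0s/2})=(2k-1)!\lim_{t\to\infty}\Phi(t)+O(e^{-\tau_0s/2}).
\end{equation*}
Let $s\to\infty$.
\end{proof}

The last lemma of this section determines the principal curvatures at the bottom of the groove. Define polynomials $E_i(b)$ by
\begin{equation}\label{gen}
(1+s)^{2k-2}(1+bs)^d=\sum_iE_i(b)s^i .
\end{equation}

\begin{lem}\label{lem-alg}
There is $b_0<0$ with the following properties.
\begin{enumerate}
\item $E_{2k-2}(b_0)=0$, $E_{2k-1}(b_0)<0$ and $E_1(b_0)+b_0>0$.
\item On $[b_0,1]$ we have $E_i>0$ for $0\le i<2k-2$, and $E_i'>0$ for $1\le i\le2k-2$.
\item $2k\big(E_{2k}(b_0)+b_0E_{2k-1}(b_0)\big)=(qb_0-1)E_{2k-1}(b_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiate \eqref{gen} in $s$, multiply by $(1+s)(1+bs)$ and compare coefficients. This gives
\begin{equation}\label{rec}
(i+1)E_{i+1}=\big(2k-2-i+(d-i)b\big)E_i+(n-1-i)\,bE_{i-1}.
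\end{equation}
The polynomials $E_1,\dots,E_{2k-2}$ are positive for $b\ge0$, and $E_1$ has a real root. Let $b_0<0$ be the largest number at which one of them vanishes. All of them are nonnegative at $b_0$. If $i$ is the least index with $E_i(b_0)=0$, then \eqref{rec} gives $E_{i+1}(b_0)<0$. Hence $i=2k-2$. Also $E_1(b_0)^2=2E_2(b_0)+2k-2+db_0^2>b_0^2$. This proves (1) and the first part of (2).

Write $(1+s)^{2k-2}(1+bs)^{d-1}=\sum\tilde E_is^i$. Then $E_i'=d\,\tilde E_{i-1}$ and $\tilde E_i=E_i-b\tilde E_{i-1}$. For $i\le2k-3$, we have $\tilde E_i>0$ on $[b_0,0]$ by induction, and on $[0,1]$ trivially. This completes (2). Finally, (3) follows from \eqref{rec} with $i=2k-1$.
\end{proof}

We will use the positive constants
\begin{equation*}
s_0=-(2k-1)E_{2k-1}(b_0),\qquad a_0=1-qb_0,\qquad\text{so that}\quad a_0+d=q(1-b_0).
\end{equation*}

\section{An end with prescribed mass $m_k$}

Both theorems rest on the following proposition.

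\begin{prop}\label{prop}
Let $\mu<2^{-k}$. For every sufficiently large $t_0$, there are smooth functions $t$ and $u>1$ on $\{r\ge e^{t_0}\}$, with $Dt\ne0$, such that the following hold for some $c>0$.
\begin{enumerate}
\item For $r\le e^{2t_0}$, we have $t=\log r$ and $u$ is radial. As $t_0\to\infty$, the value of $r^dw^k$ at $r=e^{t_0}$ tends to $1$, and the supremum of $w$ over $\{r\ge e^{t_0}\}$ tends to $0$.
\item The function $t-\log r$ is bounded, $t=\tO(1)$, $N=\tO(r)$, $\sqrt{u^2-1}=\tO(r^{-\tau_0/2})$ and $\sigma_1\ge c/r$.
\item $L_j(\bar g)\ge c\,t^{-2}r^{-j(\tau_0+2)}$ for all $j\in J\cup\{k\}$.
\item $L_k(\bar g)$ is integrable and $m_k(\bar g)=\mu$.
\end{enumerate}
\end{prop}

We first define $u$ and $t$. The estimates are then carried out in five lemmas.

\subsection*{The constants}
Choose $\alpha\in(0,1)$, and then $\gamma>q$ close to $q$, so that
\begin{equation}\label{alpha}
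(1-\alpha)\gamma<q,\qquad\text{and}\qquad \frac jk<\alpha<\frac{q-2}\gamma\quad\text{for all }j\in J.
\end{equation}
This is possible because $j/k<(q-2)/q$ for $j\in J$. Fix $\varepsilon_0>0$ and $K>4$ with
\begin{equation}\label{K}
(1-\alpha)\gamma(1-b_0+\varepsilon_0)<q(1-b_0),\qquad \alpha\big(K(\gamma-q)-4\gamma\big)\ge12 .
\end{equation}
Define $B_\infty>0$ by
\begin{equation}\label{Binf}
\mu=2^{-k}-\tfrac12(2k-2)!\,c_k(n)\,s_0\,\omega_{2k-2}\,B_\infty\int_{\R^q}(1+|\zeta|^2)^{-\gamma/2}d\zeta .
\end{equation}
With $\chi$ as in the proof of Lemma \ref{lem-mass}, put $\chi_i(t)=\chi(t/t_0-i)$ and $\varphi(s)=1-\chi(2s-1)$. Fix a smooth $\psi:\R\to[0,1]$ with compact support in $[5,\infty)$, such that $\psi=1$ on $[6,7]$ and $s\psi'(s)\ge-\varepsilon_0$. Such a function exists since $\int^\infty ds/s$ diverges.

\subsection*{The function $u$}
For the moment, $t\ge t_0$ and $\theta\in[0,1]$ are independent variables. Define $\rho,B,\ell$ as functions of $t$ by
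\begin{gather*}
\rho=t^{-4},\qquad B=B_\infty e^{1/t}\,t_0^{-(Kq+1)(1-\chi_6)},\\
\ell^q=\big(t^{-Kq}\big)^{1-\psi(t/t_0)}\big(Be^{-dt}t_0^{k/2}\big)^{\psi(t/t_0)} .
\end{gather*}
Here $\rho$ will be the relative width of the groove, while $\ell$ and $B$ are the width and the strength of the profile
\begin{equation*}
\Psi=Be^{-dt}\ell^{\gamma-q}(\ell^2+\theta^2)^{-\gamma/2}.
\end{equation*}
We define $u$ by prescribing $W=W_k$:
\begin{equation}\label{defU}
\begin{gathered}
W=U^{1/\alpha},\qquad U=U_0+U_1,\\
U_0=e^{-\alpha dt}\Big(1-\frac1t-\frac{\chi_2}{t^3}\sqrt{\rho^2+\theta^2}\Big),\qquad U_1=\chi_4\Psi^\alpha .
\end{gathered}
\end{equation}
By Lemma \ref{lem-est} below, $W$ is small and positive, so it does determine $u>1$.

Let $\cD=\theta\pt_\theta$. In Lemmas \ref{lem-est}--\ref{lem-top}, $t_0$ is large, all constants are independent of $t_0$, and $o(1)$ denotes a quantity that tends to $0$ uniformly as $t_0\to\infty$. We write $F=O_*(F_0)$ if $|\pt_t^i\cD^lF|\le C_{il}F_0$ for all $i,l\ge0$. We also set
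\begin{equation*}
\xi=\frac{\theta^2}{\ell^2+\theta^2},\qquad G=\frac{B'}B+\frac1{t^2},\qquad V_i=-\frac{\pt_\theta U_i}\theta,\qquad V=V_0+V_1,
\end{equation*}
and $\cT=\{t\ge3t_0,\ \theta\le\rho\}$. The function $G=(Kq+1)\chi_6'\log t_0$ is supported in $[6t_0,7t_0]$, and $0\le G\le Ct_0^{-1}\log t_0$.

\begin{lem}\label{lem-est}
The following estimates hold.
\begin{enumerate}
\item $\ell\le t^{-K}\le\rho$, $\ \ell'/\ell=O_*(1)$ and $\ell'/\ell\le\varepsilon_0$.
\item $\Psi\le t_0^{-k/2}(1-\xi)^{\gamma/2}$, with equality for $6t_0\le t\le7t_0$.
\item $U_1=O_*(\rho^3U_0)$ for $\theta\ge\rho/4$, and $U_1=O_*(t_0^{-\alpha}U_0)$ for $t\le5t_0$.
\item $w=o(1)$, $\ U=O_*(U)$, $\ W_j=O_*(W_j)$ and $W_j\ge ce^{-j\tau_0t}$.
\item On $\cT$ we have $V_i=O_*(V_i)$ and
\begin{equation*}
\tfrac t2U_0\le V_0\le2tU_0,\quad \cD V_0\ge-\tfrac12V_0,\quad V_1\ge tU_1,\quad \cD V_1\ge-(\alpha\gamma+2)V_1 .
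\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
For large $t_0$ we have $Be^{-dt}t_0^{k/2}\le t^{-Kq}$, and $\ell^q$ lies between these two numbers. This gives the bound for $\ell$. It also gives (2), since $\Psi=Be^{-dt}\ell^{-q}(1-\xi)^{\gamma/2}$. With $s=t/t_0$,
\begin{equation*}
q\log\ell=-Kq\log t+\psi(s)\big(-dt+\log(Bt^{Kq}t_0^{k/2})\big).
\end{equation*}
On the support of $\psi(s)$, the last logarithm is $O(\log t_0)$ and its derivatives are $o(1)$. Hence $\ell'/\ell=O_*(1)$, and $\ell'/\ell=-\frac dq(\psi+s\psi')+o(1)\le\varepsilon_0$.

Since also $B'/B=O_*(1)$, we get $\Psi^\alpha=O_*(\Psi^\alpha)$. We have $e^{dt}\Psi\le Ct^{4\gamma-K(\gamma-q)}$ for $\theta\ge\rho/4$, and $e^{dt}\Psi\le Bt^{Kq}\le C/t_0$ for $t\le5t_0$. Together with \eqref{K}, this proves (3). Part (4) follows from (2), (3) and $e^{\alpha dt}U_0=1-t^{-1}+O_*(t^{-3})$. Part (5) is read off from
\begin{equation}\label{V}
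V_0=\frac{t^{-3}e^{-\alpha dt}}{\sqrt{\rho^2+\theta^2}},\qquad V_1=\frac{\alpha\gamma\,U_1}{\ell^2+\theta^2},
\end{equation}
which hold on $\cT$.
\end{proof}

We regard $F_j=u^2\,dW_j/dU$ as a function of $U$. Since $w$ is a smooth function of $U^{1/(k\alpha)}$, with derivative $1$ at the origin, we have
\begin{equation}\label{Fj}
F_j=\Big(\frac j{k\alpha}+o(1)\Big)\frac{W_j}U,\qquad \frac{UF_j'}{F_j}=\frac j{k\alpha}-1+o(1).
\end{equation}

\subsection*{The foliation}
Write $E=E_{2k-2}$, and put
\begin{equation*}
b^*=1-(1-b_0)\chi_3\,\varphi(\theta/\rho),\qquad \beta=1-b_0+\frac{\ell'}\ell+\frac{2G}{\gamma-q}.
\end{equation*}
Then $b_0\le b^*\le1$, $\cD b^*\ge0$, and $b^*,\beta=O_*(1)$. Define $b(t,\theta)$, close to $b^*$, by
\begin{equation}\label{defb}
E(b)=E(b^*)-\frac{s_0\beta}{\gamma u^2}\,\chi_4\,\varphi(2\theta/\rho)\,(\ell^2+\theta^2).
\end{equation}
The last term is $O_*(\rho^2)$. It is supported in $\{t\ge4t_0,\ \theta\le\rho/2\}$, where $b^*=b_0$. Since $E'(b_0)>0$, the function $b$ is smooth in $(t,\theta^2)$, and $b=b^*+O_*(\rho^2)$. Outside $\cT$ we have $b=1$, and we extend $b$ by $1$ to $\theta>1$. Let
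\begin{equation*}
I(t,\theta)=2\int_\theta^\infty\big(1-b(t,s)\big)s\,ds=O_*(\rho^2),\qquad S=1-\theta^2-I,
\end{equation*}
so that $\pt_\theta S=-2b\theta$.

Write $x=(y,z)\in\R^{2k-1}\times\R^q$. We define $t$ and $\theta$ as functions of $x$ by
\begin{equation}\label{leaf}
|y|^2=e^{2t}S(t,\theta),\qquad \theta=|\zeta|,\qquad \zeta=e^{-t}z .
\end{equation}
This is equivalent to
\begin{equation}\label{implicit}
t+\tfrac12\log\big(1-I(t,e^{-t}|z|)\big)=\log r .
\end{equation}
For fixed $z$, the left side has $t$-derivative $1+O(\rho^2)$. So $t$ is a well-defined smooth function on $\{r\ge e^{t_0}\}$, and $\theta\le1$. Moreover, $t=\log r+O(\rho^2)$ everywhere, and $t=\log r$ outside $\cT$. Since $u$ is smooth in $(t,\theta^2)$, it also becomes a smooth function of $x$. This defines the metric $\bar g$ in \eqref{gbar}.

\begin{lem}\label{lem-tube}
The function $t$ has no critical points. Put
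\begin{equation*}
\hat\sigma_i=E_i(b)+(b+\cD b)E_{i-1}(b),\qquad Y_j=-u^2E_{2j-2}(b)\frac{\pt_\theta W_j}\theta=E_{2j-2}(b)F_jV.
\end{equation*}
On $\cT$ we have $e^{it}\sigma_i=\hat\sigma_i+O(\rho^2)$ for $1\le i\le 2k$, and
\begin{align}
\frac{e^{2jt}uL_j}{(2j-2)!}={}&2j(2j-1)\hat\sigma_{2j}\,uw^j+(2j-1)\hat\sigma_{2j-1}\big(\pt_t-(1-b)\cD\big)W_j\nonumber\\
&+(q+\cD)Y_j+O\big(|E_{2j-2}(b)|+|\cD E_{2j-2}(b)|\big)W_j\label{tube}\\
&+O(\rho^2)\big(W_j+|Y_j|+|\cD Y_j|\big).\nonumber
\end{align}
\end{lem}

\begin{proof}
Let $\Lambda=\sqrt{S+b^2\theta^2}$. Differentiating \eqref{leaf} shows that $Dt\neq0$ and
\begin{equation}\label{N}
\nu=\frac{e^{-t}(y,bz)}\Lambda,\qquad N=e^t\,\frac{S+\frac12\pt_tS+b\theta^2}\Lambda .
\end{equation}
On $\cT$, each of $S$, $\Lambda$ and $e^{-t}N$ is $1+O_*(\rho^2)$, and $\theta^{-1}\pt_\theta(e^{-t}N)=O_*(1)$. The principal curvatures of $e^{-t}\Sigma_t$ are $1/\Lambda$ with multiplicity $2k-2$, then $b/\Lambda$ with multiplicity $d$, and $\pt_\theta(b\theta/\Lambda)=b+\cD b+O(\rho^2)$ in the $\theta$-direction. This gives the formula for $\sigma_i$.

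On $e^{-t}\Sigma_t$, the Newton tensor $T_{2j-2}$ has the eigenvalue $\Lambda^{2-2j}E_{2j-2}(b)$ in the $\theta$-direction. The length element in that direction is $\Lambda S^{-1/2}d\theta$. The area element, after integration over the spheres in the variable $y$, is $\omega_{2k-2}\Lambda S^{k-3/2}d\zeta$. Therefore functions $F,\tilde F$ of $(t,\theta)$ satisfy
\begin{align*}
\Div(\tilde F\,T_{2j-2}\nabla F)&=\frac{e^{-2jt}}{\Lambda S^{k-3/2}}(q+\cD)\Big(\Lambda^{1-2j}S^{k-1/2}E_{2j-2}(b)\tilde F\,\frac{\pt_\theta F}\theta\Big),\\
N\pt_\nu F&=\pt_tF-\Big(1-\frac{e^{-t}Nb}\Lambda\Big)\cD F .
\end{align*}
Inserting these in \eqref{curv} and using $W_j=O_*(W_j)$ gives \eqref{tube}. The first error term comes from $\Div(T_{2j-2}\nabla N)/N$.
\end{proof}

\begin{lem}\label{lem-out}
Outside $\cT$ we have $e^{2jt}L_j\ge ct^{-2}W_j$ for $1\le j\le k$.
\end{lem}

\begin{proof}
Here \eqref{round} applies. On the unit sphere, a function $F(\theta)$ has Laplacian
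\begin{equation*}
\Delta_{S_1}F=\Delta_\zeta F-\cD^2F-(n-2)\cD F .
\end{equation*}
As $\sqrt{\rho^2+\theta^2}$ is convex in $\zeta$, its Laplacian on $S_1$ is at least $-C$. Its gradient has length at most $1$. If $t<3t_0$, then $U_1=0$. If $\theta>\rho$, then the gradient and the Laplacian of $U_1$ are $O(\rho U_0)$ by Lemma \ref{lem-est}(3). With \eqref{Fj}, it follows that
\begin{equation*}
\Div_{S_1}(u^2\nabla_{S_1}W_j)=F_j\Delta_{S_1}U+F_j'|\nabla_{S_1}U|^2\le Ct^{-3}W_j .
\end{equation*}
Furthermore, $\pt_tU/U=-\alpha d+t^{-2}+O(t^{-3})$. For $j=k$, this and \eqref{gain} give
\begin{equation*}
(n-2k)uw^k+\pt_tW\ge(\alpha^{-1}t^{-2}-Ct^{-3})W.
\end{equation*}
For $j<k$, we get $(n-2j)uw^j+\pt_tW_j=\big(n(1-j/k)+o(1)\big)W_j$. The lemma now follows from \eqref{round}.
\end{proof}

\begin{lem}\label{lem-low}
On $\cT$ we have $e^{2jt}L_j\ge W_j$ for all $j\in J$.
\end{lem}

\begin{proof}
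Lemma \ref{lem-alg}(2) gives $E_{2j-2}(b)\ge c$ and $\cD E_{2j-2}(b)\ge-C\rho^2$. By \eqref{alpha} and \eqref{Fj} we have $F_j'<0$, so $\cD F_j=-F_j'\theta^2V\ge0$. Using Lemma \ref{lem-est}(4),(5), we obtain
\begin{equation*}
(q+\cD)Y_j\ge(q-2-\alpha\gamma-C\rho^2)Y_j,\qquad |\cD Y_j|\le CY_j,\qquad Y_j\ge ctW_j .
\end{equation*}
Here $q-2-\alpha\gamma>0$ by \eqref{alpha}. All the other terms in \eqref{tube} are $O(W_j)+O(\rho^2)Y_j$.
\end{proof}

\begin{lem}\label{lem-top}
On $\cT$ we have $e^{2kt}L_k\ge ct^{-2}W$.
\end{lem}

\begin{proof}
We abbreviate $Y=Y_k$ and $E=E(b)$. If $b=b_0$ and $\cD b=0$, then Lemma \ref{lem-alg} gives
\begin{equation*}
(2k-1)\hat\sigma_{2k-1}=-s_0,\qquad 2k(2k-1)\hat\sigma_{2k}=a_0s_0 .
\end{equation*}
In general $|b-b_0|+|\cD b|\le C(|E|+|\cD E|)$, because $E_{2k-2}'>0$ near $[b_0,1]$. So by \eqref{tube}, the quantity $Q=e^{2kt}uL_k/\big((2k-2)!\,s_0W\big)$ satisfies
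\begin{align}
Q={}&a_0\frac{uw^k}W-\frac{\pt_tW-(1-b_0)\cD W}W+\frac{(q+\cD)Y}{s_0W}\nonumber\\
&+O(|E|+|\cD E|)+O(\rho^2)\Big(1+\frac{|Y|+|\cD Y|}W\Big).\label{Q}
\end{align}
We show that $Q\ge\frac12t^{-2}$.

\emph{Case 1: $t\le4t_0$ or $\theta\ge\rho/2$.} Here $b=b^*$, so $E\ge0$ and $\cD E\ge0$. Also $U_1=O_*(\rho^3U_0)$ and $V_1=O_*(\rho U_0)$. Thus the first two terms of \eqref{Q} add up to $a_0+d+o(1)$, and
\begin{equation*}
\cD F_k=o(1)F_k,\qquad \cD V\ge-\big(\tfrac12+o(1)\big)V,\qquad ctW\le F_kV\le CtW .
\end{equation*}
Since $q\ge2$, we get $(q+\cD)Y\ge ct(E+\cD E)W$. This absorbs the first error term of \eqref{Q}. The second one is $O(t\rho^2)$. Hence $Q\ge a_0+d-o(1)$.

In the remaining cases, $t\ge4t_0$ and $\theta\le\rho/2$. Put $p=U_1/U\in[0,1)$. By \eqref{defb} and \eqref{V}, we have $E=O_*(\rho^2)$ and
\begin{equation}\label{Y}
Y=-s_0\beta\chi_4\,\varphi(2\theta/\rho)\,pW+O_*(t^{-7}W).
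\end{equation}
In particular, both error terms of \eqref{Q} are $O(t^{-7})$.

\emph{Case 2: in addition, $t\le5t_0$ or $\theta\ge\rho/4$.} By Lemma \ref{lem-est}(3), the functions $p$, $\pt_tp$ and $\cD p$ are $o(1)$. So $Q=a_0+d+o(1)$.

\emph{Case 3: $t\ge5t_0$ and $\theta\le\rho/4$.} Both cutoffs in \eqref{Y} equal $1$. Differentiating \eqref{defU} gives
\begin{align*}
\frac{\pt_tW}W&=-d+p\Big(\frac{B'}B+(\gamma\xi-q)\frac{\ell'}\ell\Big)+(1-p)\,O(t^{-2}),\\
\frac{\cD W}W&=-\gamma\xi p+O(t^{-7}),\qquad \cD p=-\alpha\gamma\xi\,p(1-p)+O(t^{-7}).
\end{align*}
Consequently,
\begin{equation*}
\frac{(q+\cD)Y}{s_0W}=\beta p(\gamma\xi-q)-(1-\alpha)\gamma\beta\xi\,p(1-p)+O(t^{-7}).
\end{equation*}
We insert these in \eqref{Q}, and use $a_0+d=q(1-b_0)$ and the definitions of $\beta$ and $G$. The result is
\begin{align}
Q={}&(1-p)\Big[q(1-b_0)-(1-\alpha)\gamma\beta\xi p+O(t^{-2})\Big]+\frac p{t^2}+O(t^{-7})\nonumber\\
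&+a_0\Big(\frac{uw^k}W-1\Big)+pG\Big(1-\frac{2\gamma(1-\xi)}{\gamma-q}\Big).\label{Q3}
\end{align}
Since $\beta\le1-b_0+\varepsilon_0+o(1)$, the square bracket is bounded below by a positive constant, by \eqref{K}. So the first line of \eqref{Q3} is at least $\frac12t^{-2}$.

It remains to check that the second line is nonnegative. By \eqref{gain}, its first term is at least $cw$. Its second term is at least $-Ct_0^{-1}\log t_0$, and it can be negative only where $6t_0\le t\le7t_0$ and $1-\xi>\frac{\gamma-q}{2\gamma}$. At such points, Lemma \ref{lem-est}(2) gives $W\ge\Psi\ge ct_0^{-k/2}$. Hence $w\ge ct_0^{-1/2}$ there, and the first term dominates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Part (1) follows from \eqref{defU} and Lemma \ref{lem-est}(4). Part (3) follows from Lemma \ref{lem-est}(4) and Lemmas \ref{lem-out}--\ref{lem-top}. On $\cT$, Lemma \ref{lem-tube} gives $e^t\sigma_1\ge E_1(b_0)+b_0-C\rho^2$. By Lemma \ref{lem-alg}(1), we conclude that $\sigma_1\ge c/r$ everywhere.

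Now fix $t_0$ and let $t\to\infty$. Eventually all the $\chi_i$ that we use equal $1$, and $\ell=t^{-K}$. Every partial derivative of $e^{\alpha dt}U$, $b$ and $I$ in the variables $(t,\zeta)$ is then bounded by a power of $t$, and $e^{\alpha dt}U\ge\frac12$. Differentiating \eqref{implicit} repeatedly gives $t=\tO(1)$ and $\zeta=\tO(1)$. The rest of (2) follows from \eqref{N} and \eqref{defU}. In particular, $w^k/W\to1$ uniformly.

We compute the limit of $\Phi(t)$. Where $\theta\ge\rho$, the leaf is round and $e^{dt}W\to1$ uniformly. In the limit, this part contributes $\binom{n-1}{2k-1}\omega_{n-1}$. The part $\rho/4\le\theta\le\rho$ contributes $O(\rho^q)$. Where $\theta\le\rho/4$, we have $e^{(2k-1)t}\sigma_{2k-1}\to-s_0/(2k-1)$ uniformly. On the ball $\{|\zeta|\le\rho/4\}$, the $L^{1/\alpha}$ norm of $e^{\alpha dt}U_0$ tends to $0$. Since $\ell/\rho\to0$, the triangle inequality in $L^{1/\alpha}$ gives
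\begin{equation*}
\lim_{t\to\infty}\int_{|\zeta|\le\rho/4}e^{dt}W\,d\zeta=\lim_{t\to\infty}\int_{|\zeta|\le\rho/4}e^{dt}\Psi\,d\zeta=B_\infty\int_{\R^q}(1+|\zeta|^2)^{-\gamma/2}d\zeta .
\end{equation*}
Therefore
\begin{equation*}
\lim_{t\to\infty}\Phi(t)=\binom{n-1}{2k-1}\omega_{n-1}-\frac{s_0\,\omega_{2k-2}B_\infty}{2k-1}\int_{\R^q}(1+|\zeta|^2)^{-\gamma/2}d\zeta .
\end{equation*}
Part (4) now follows from Lemma \ref{lem-mass} and \eqref{Binf}.
\end{proof}

\section{The proof of Theorem \ref{thm1}}

Replacing $f(x)$ by $sf(x/s)$ multiplies $m_k$ by $s^d$ and preserves the other required properties. So we may assume that $\mu<2^{-k}$. Take $t$ and $u$ from Proposition \ref{prop}, and put $r_1=e^{t_0}$.

We first extend $\bar g$ to the ball $\{r\le r_1\}$, with $t=\log r$ and $u$ radial. Let $\mathfrak m(r)=r^dw^k$. Since $r^{n-2j}w^j=r^{n(1-j/k)}\mathfrak m^{j/k}$, formula \eqref{radial} shows that
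\begin{equation}\label{mono}
\mathfrak m>0\ \text{ and }\ \mathfrak m'>0\quad\Longrightarrow\quad L_1,\dots,L_k>0 .
\end{equation}
Also $\mathfrak m'(r_1)>0$, because $L_k>0$ at $r_1$. Let $\eta>0$ be small, and set $u^2=1+\eta r^2$ for $r\le1$. There $\bar g$ is the metric of a paraboloid, so it is smooth with $L_1,\dots,L_k>0$, and $\mathfrak m(1)<\eta^k$. If $t_0$ is large, then $\eta^k<\mathfrak m(r_1)<\eta^k(r_1/2)^d$. So we can interpolate smoothly on $[1,r_1]$ with $\mathfrak m'>0$ and $\mathfrak m<\eta^kr^d$. For large $t_0$, this gives a smooth metric $\bar g$ on $\R^n$ with $w\le\eta$ everywhere and $L_j>0$ for $j\in J\cup\{k\}$. From now on $t_0$ is fixed, and constants may depend on it.

Next we apply Nash's spiral \cite{Nash}. Let $\kappa>0$ and $\lambda\ge1$, to be chosen below. Take a smooth function $h(t)$ with $h'>0$ such that
\begin{equation*}
h'=N\sqrt{u^2-1}\quad\text{for }t\le t_0,\qquad h'=t^\kappa\quad\text{for }t\ge2t_0 .
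\end{equation*}
Near the origin, $h$ equals $\sqrt\eta\,r^2/2$ up to a constant, so $h$ is a smooth function of $x$. Put
\begin{equation}\label{f}
v=\frac{N\sqrt{u^2-1}}{h'(t)},\qquad f=\frac v\lambda\,(\cos\lambda h,\ \sin\lambda h).
\end{equation}
Then $v=1$ for $r\le r_1$, and $f$ is smooth on $\R^n$. The metric of its graph is
\begin{equation*}
g=\delta+v^2dh^2+\lambda^{-2}dv^2=\bar g+\lambda^{-2}dv^2 .
\end{equation*}
In particular, $g=\bar g$ for $r\le r_1$. By Proposition \ref{prop}(2), we have $h=\tO(1)$ and $f=\tO(r^{1-\tau_0/2})$. So $f$ is asymptotically flat of every order $\tau<\tau_0$.

By Proposition \ref{prop}(2) again, there is an exponent $p_0\ge0$, independent of $\kappa$, such that for $i\le2$ and $r\ge r_1$,
\begin{equation*}
|D^i(\bar g-\delta)|\le Ct^{p_0}r^{-\tau_0-i},\qquad |D^i(g-\bar g)|\le C\lambda^{-2}t^{p_0-2\kappa}r^{-\tau_0-i}.
\end{equation*}
Here $C$ depends on $\kappa$ but not on $\lambda$. Since $g\ge\bar g\ge\delta$ and $t^{p_0}r^{-\tau_0}$ is bounded, the bounds for $i=2$ also hold for $Rm(\bar g)$ and $Rm(g)-Rm(\bar g)$, respectively. Fix $\kappa$ with $2\kappa\ge kp_0+2$. Then
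\begin{equation}\label{err}
|L_j(g)-L_j(\bar g)|\le C\lambda^{-2}t^{-2}r^{-j(\tau_0+2)},\qquad 1\le j\le k,
\end{equation}
and the mass integrands of $g$ and $\bar g$ differ by $O(t^{-2}r^{1-n})$.

By \eqref{err} and Proposition \ref{prop}(3), we have $L_j(g)>0$ for $j\in J\cup\{k\}$ once $\lambda$ is large. For $j=k$, the right side of \eqref{err} is a multiple of $t^{-2}r^{-n}$, which is integrable on $\{r\ge r_1\}$. Hence $L_k(g)$ is integrable, and $m_k(g)=m_k(\bar g)=\mu$. Finally,
\begin{equation*}
|Df|^2=u^2-1+\lambda^{-2}|Dv|^2\le\frac\eta{1-\eta}+C\lambda^{-2}<\varepsilon^2,
\end{equation*}
provided that $\eta$ was chosen small and $\lambda$ is large. This proves Theorem \ref{thm1}.\qed

\section{The proof of Theorem \ref{thm2}}

Choose $r_0\in(0,1)$ with $r_0^d\mu<2^{-k}$. We construct a graph over $\{r\ge r_0\}$ with mass $r_0^d\mu$. The theorem then follows by a dilation with factor $1/r_0$.

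Apply Proposition \ref{prop} to $r_0^d\mu$, with $t_0$ so large that $r_0^d<\mathfrak m(r_1)<r_1^d$. Extend $\mathfrak m$ smoothly to $[r_0,r_1]$ so that $\mathfrak m=(r_0r)^{d/2}$ near $r_0$, $\mathfrak m'>0$, and $\mathfrak m<r^d$ for $r>r_0$. By \eqref{mono}, the curvatures $L_1,\dots,L_k$ are positive on this annulus. Define $f$ by \eqref{f}, with $h$ normalized by
\begin{equation*}
h=\int_{r_0}^r\sqrt{\frac w{1-w}}\,dr\qquad\text{for }r_0\le r\le r_1 .
\end{equation*}
The estimates of Section 4 for $r\ge r_1$ are unchanged. They give the decay, the curvature conditions and the value of the mass.

The function $1-w$ has a simple zero at $r_0$. So, near $r_0$, $h^2$ is a smooth function of $r$ with a simple zero, and $r$ is a smooth even function of $h$. Near its boundary, $M$ is parametrized by
\begin{equation*}
(h,\vartheta)\mapsto\big(r(h)\vartheta,\ \lambda^{-1}\cos\lambda h,\ \lambda^{-1}\sin\lambda h\big),\qquad h\ge0,\quad\vartheta\in S_1 .
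\end{equation*}
Thus $f$ is constant on $S_{r_0}$, and $M$ is smooth up to the boundary. Since $r'(0)=0$, it is tangent there to $S_{r_0}\times l$, where $l=\{1/\lambda\}\times\R$. The metric is $(1+r'(h)^2)\,dh^2+r(h)^2g_{S_1}$, so $\pt M$ is a totally geodesic round sphere of radius $r_0$. It is area outer minimizing, because $g\ge\delta$ and $S_{r_0}$ has the same property in $\R^n$.

By Proposition \ref{prop}(2), the leaves $\Sigma_t$ with $t>\log r_0$ have mean curvature $\sigma_1/u>0$ in $\bar g$, and this is at least $c/r$ for $r\ge r_1$. Passing to $g$ changes the mean curvature only where $r\ge r_1$, and by at most $C\lambda^{-2}t^Cr^{-1-\tau_0}$. So for large $\lambda$, all these leaves are strictly mean convex in $M$. A closed minimal hypersurface other than $\pt M$ would touch one of them from the inside at a maximum point of $t$, contradicting the maximum principle. This proves Theorem \ref{thm2}.\qed

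\begin{thebibliography}{99}

\bibitem{ADM} R. Arnowitt, S. Deser and C. W. Misner, {\it Coordinate invariance and energy expressions in general relativity}, Phys. Rev. (2) \textbf{122} (1961), 997--1006.

\bibitem{Ba} R. Bartnik, {\it The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

\bibitem{Ba2} R. Bartnik, {\it Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993), 31--71.

\bibitem{Br} H. L. Bray, {\it Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.

\bibitem{dSG} A. de Sousa and F. Gir\~ao, {\it The Gauss-Bonnet-Chern mass of higher codimension graphical manifolds}, arXiv:1509.00456.

\bibitem{GWW} Y. Ge, G. Wang and J. Wu, {\it A new mass for asymptotically flat manifolds}, Adv. Math. \textbf{266} (2014), 84--119; arXiv:1211.3645.

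\bibitem{GWW2} Y. Ge, G. Wang and J. Wu, {\it The Gauss-Bonnet-Chern mass of conformally flat manifolds}, Int. Math. Res. Not. (2014); arXiv:1212.3213.

\bibitem{HI} G. Huisken and T. Ilmanen, {\it The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{Lab} M. L. Labbi, {\it About some quadratic scalar curvatures and the $h_4$ Yamabe equation}, arXiv:0807.2058.

\bibitem{Lam} M.-K. G. Lam, {\it The graphs cases of the Riemannian positive mass and Penrose inequalities in all dimensions}, arXiv:1010.4256.

\bibitem{LWX} H. Li, Y. Wei and C. Xiong, {\it The Gauss-Bonnet-Chern mass for graphic manifolds}, arXiv:1304.6561.

\bibitem{MV} H. Mirandola and F. Vit\'orio, {\it The positive mass theorem and Penrose inequality for graphical manifolds}, arXiv:1304.3504.

\bibitem{Nash} J. Nash, {\it $C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

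\bibitem{Re} R. C. Reilly, {\it Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{SY} R. Schoen and S.-T. Yau, {\it On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{ST} Y. Shi and L.-F. Tam, {\it Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002), 79--125.

\bibitem{WW} G. Wang and W. Wei, {\it A new boundary mass for asymptotically flat half-manifolds}, arXiv:2606.23378.

\bibitem{Wit} E. Witten, {\it A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\end{thebibliography}

\end{document}
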